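\documentclass[12pt,centertags,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{url}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vol}{\mathop{\mathrm{vol}}}
\newcommand{\Reg}{\mathop{\mathrm{Reg}}}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cF}{\mathscr{F}}

\title{\bf Volumes of components of Lelong upper level sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su and Vu bounded the volumes of the components of Lelong upper level sets of a closed positive $(1,1)$-current in a nef class by the mass lost in its non-pluripolar self-products. We give a short proof of their theorem in full generality. It needs no density currents, no relative non-pluripolar products and no monotonicity theorem.
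\end{abstract}

\noindent
\textbf{\textit{Keywords:}} Lelong number, non-pluripolar product, nef class.

\noindent
\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32Q15.

\section{Introduction}

Positive Lelong numbers force the non-pluripolar self-products of a current in a nef class to lose mass. Su and Vu \cite{SV} found a sharp quantitative form of this fact, and the purpose of this note is to derive it directly from classical pluripotential theory. We begin with the notation needed to state it.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $W \subset X$ is an irreducible analytic set of dimension $m$, possibly singular. Integrals over an analytic set $V$ are taken over its regular part $\Reg V$. We write $[V]$ for the associated current, and $\vol(V):=\frac{1}{d!}\int_V\omega^d$ when $V$ has pure dimension $d$. A real $(1,1)$-class $\alpha$ is \emph{nef} if $\alpha+\epsilon\{\omega\}$ contains a K\"ahler form for every $\epsilon>0$.

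Consider a closed positive $(1,1)$-current $T$ on $X$. Its Lelong number at $x$ is denoted by $\nu(T,x)$, and $\nu(T,V):=\inf_{x\in V}\nu(T,x)$ for an irreducible analytic set $V$. Put
\[
E_+^W(T):=\{x\in W:\ \nu(T,x)>\nu(T,W)\}.
\]
Among the irreducible analytic subsets of $X$ contained in $E^W_+(T)$, those which are maximal for inclusion are called the \emph{components} of $E_+^W(T)$. The components of dimension $d$ form a set $\cV_{d,T,W}$. Finally, $T|_{\Reg W}$ is the current obtained by restricting the local potentials of $T$ to $\Reg W$. By convention it is zero when these restrictions are identically $-\infty$. Brackets $\langle\,\cdot\,\rangle$ denote the non-pluripolar product of \cite{BT,BEGZ}.

\begin{theorem}[Su--Vu {\cite[Theorem 1.1]{SV}}]\label{th-main}
Suppose that the class $\alpha$ of $T$ is nef and that $\nu(T,W)=0$. Then for each integer $1\le p\le m$,
\begin{equation}\label{eq-main}
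\sum_{V\in\cV_{m-p,T,W}}\nu(T,V)^p\vol(V)\le
\frac{1}{(m-p)!}\int_{\Reg W}\big(\alpha^p-\langle (T|_{\Reg W})^p\rangle\big)\wedge\omega^{m-p},
\end{equation}
where $\alpha$ is represented by any smooth closed form.
\end{theorem}

The hypothesis $\nu(T,W)=0$ is automatic for $W=X$, which gives the following special case.

\begin{corollary}[{\cite[Corollary 1.2]{SV}}]
If the class $\alpha$ of $T$ is nef and $1\le p\le n$, then
\[
\sum_{V\in\cV_{n-p,T,X}}\nu(T,V)^p\vol(V)\le
\frac{1}{(n-p)!}\int_X\big(\alpha^p-\langle T^p\rangle\big)\wedge\omega^{n-p}.
\]
\end{corollary}

The prototype of these estimates is Demailly's inequality \cite[Corollary 7.6]{De92}, where all components are points. Less precise bounds for general components appear in \cite{Vu-loss,DV}. For related work on the loss of mass in big classes see \cite{Su} and \cite{Xia}, the latter based on the intersection theory of b-divisors.

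The only earlier proof of Theorem \ref{th-main} known to us is that of \cite{SV}. It compares the non-pluripolar products relative to a current \cite{Vu-rel} with the density currents of Dinh and Sibony \cite{DS}, proves a lower bound for the Lelong numbers of density currents, and applies the monotonicity theorem of \cite{Vu-rel} twice. It also uses Demailly's approximation theorem, the classical intersection theory of $(1,1)$-currents and Siu's decomposition. We show that these last three tools suffice, together with the locality property on which the definition of non-pluripolar products rests.

The idea is as follows. Let $u$ be a potential of $T$, and let $v\ge u$ be a Demailly approximation, normalized so that $v\le 0$. The function
\[
w=\max\{u,v-j\}
\]
has the same singularities as $v$, and it equals $u$ on $\{u>-j\}$. Consequently a single Monge--Amp\`ere measure, that of $w$, carries both the contribution of the components $V$ and the non-pluripolar mass of $T$ on $\{u>-j\}$. These two masses lie on disjoint sets, and Stokes' theorem bounds their sum.

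The individual devices are known. The scheme of regularizing, intersecting and applying Siu's decomposition is Demailly's \cite{De92}. Truncation by a less singular potential is standard; see \cite{BEGZ} or \cite[Section 3]{Vu-loss}. Limits of truncated products and their total mass were studied for analytic singularities in \cite{ABW}. Our use of maximality, and the removal of the unwanted components of the polar set, follow \cite{SV}. What we add is the observation that the function $w$ yields the whole inequality at once.

Section \ref{sec-int} states the three classical theorems just mentioned. Section \ref{sec-np} recalls the locality of non-pluripolar products and contains the proof.

\section{Intersection of $(1,1)$-currents}\label{sec-int}

We normalize $\ddc=\frac{i}{\pi}\partial\bar\partial$. Given a smooth closed real $(1,1)$-form $\theta$, a quasi-plurisubharmonic function $u$ is \emph{$\theta$-psh} if $\theta_u:=\theta+\ddc u\ge0$. We then write $\nu(u,\cdot)$ for $\nu(\theta_u,\cdot)$.

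A $\theta$-psh function $v$ has \emph{analytic singularities} if locally $v=c\log\sum_{i=1}^N|f_i|^2+O(1)$, with $c>0$ and $f_i$ holomorphic. In this case $\{v=-\infty\}$ is an analytic set, it coincides with $\{x:\nu(v,x)>0\}$, and $v$ is locally bounded on its complement.

\begin{theorem}[{\cite[Proposition 3.7]{De92}}]\label{th-approx}
Let $\gamma$ be a smooth closed real $(1,1)$-form on $X$, let $u$ be $\gamma$-psh, and let $\epsilon>0$. There is a $(\gamma+\epsilon\omega)$-psh function $v\ge u$ with analytic singularities such that
\[
\nu(u,x)-\epsilon\le\nu(v,x)\le\nu(u,x)\qquad\text{for all }x\in X.
\]
\end{theorem}

From now on $\theta$ is a K\"ahler form on $X$, the integer $1\le p\le m$ is fixed, and
\[
d:=m-p.
\]
For a bounded $\theta$-psh function $\varphi$, the Bedford--Taylor product $\theta_\varphi^p\wedge[W]$ is a closed positive current. Away from the singular points of $W$, it is the product $\theta_\varphi^p$ computed on the manifold $\Reg W$. It differs from $\theta^p\wedge[W]$ by a $\ddc$-exact current, so Stokes' theorem gives
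\begin{equation}\label{eq-stokes}
\int_X\theta_\varphi^p\wedge[W]\wedge\omega^d=\int_W\theta^p\wedge\omega^d.
\end{equation}
Unbounded potentials are allowed where their poles meet $W$ in a small enough set.

\begin{theorem}[{\cite[Chapter III, Theorem 4.5, Proposition 4.9, Corollary 7.9]{De}}]\label{th-int}
Let $w$ be a $\theta$-psh function which is locally bounded outside an analytic set $Z$, and let $U\subset X$ be an open set with $\dim(Z\cap W\cap U)\le d$. As $k\to\infty$, the currents $\theta_{\max\{w,-k\}}^p\wedge[W]$ converge weakly on $U$ to a closed positive current $S$ of bi-dimension $(d,d)$, and
\[
\nu(S,x)\ge\nu(w,x)^p\,\nu([W],x)\qquad\text{for all }x\in U.
\]
\end{theorem}

In \cite{De} the hypothesis is that the Hausdorff measures $\mathcal H_{2m-2q+1}(Z\cap W\cap U)$ vanish for $1\le q\le p$. This holds here because $2m-2q+1>2d$. Recall also that $\nu([W],x)\ge1$ at every $x\in W$.

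The last result is part of Siu's decomposition theorem.

\begin{theorem}[\cite{Siu}; {\cite[Chapter III, \S 8]{De}}]\label{th-siu}
Let $S$ be a closed positive current of bi-dimension $(d,d)$ on a complex manifold, and let $A$ be an analytic subset of pure dimension $d$. If $\nu(S,x)\ge c\ge 0$ for all $x\in A$, then $S\ge c[A]$.
\end{theorem}

\section{Non-pluripolar products}\label{sec-np}

We need only the ordinary non-pluripolar product on the manifold $\Reg W$; see \cite{BT} and \cite[Sections 1.1 and 1.2]{BEGZ}. For a closed positive $(1,1)$-current $R$ on $\Reg W$, set
\[
\sigma_R:=\langle R^p\rangle\wedge\omega^d.
\]
Where $R=\ddc\psi$ with $\psi$ plurisubharmonic, this is by definition the increasing limit of the measures $\one_{\{\psi>-j\}}(\ddc\max\{\psi,-j\})^p\wedge\omega^d$. We regard $\sigma_R$ as a Borel measure on $X$ carried by $\Reg W$. Its finiteness is not assumed and will come out of the proof.

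Bedford--Taylor products are local in the plurifine topology: two locally bounded potentials which agree on a plurifine open set, such as $\{\psi>-j\}$, have the same products on that set. This gives the following standard properties.
\begin{itemize}
\item[(a)] Let $R=\theta_u$, with $u$ a $\theta$-psh function on $\Reg W$. Then $\sigma_R$ has no mass on $\{u=-\infty\}$. If a bounded $\theta$-psh function $\varphi$ equals $u$ on $\{u>-j\}$, then $\sigma_R=\theta_\varphi^p\wedge\omega^d$ on $\{u>-j\}$.
\item[(b)] We have $\sigma_R\le\sigma_{R+\epsilon\omega}$ for $\epsilon>0$. (For bounded potentials, expand $(R+\epsilon\omega)^p$. The general case follows by locality.)
\end{itemize}
For a current $T$ on $X$, we abbreviate $\sigma_{T|_{\Reg W}}$ to $\sigma_T$. Property (b) remains true for $\sigma_T$, since both sides vanish when the potentials of $T$ are identically $-\infty$ on $W$.

The next estimate is the heart of the proof.

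\begin{proposition}\label{pro-key}
Let $u\le v$ be $\theta$-psh functions on $X$, where $v$ has analytic singularities, and put $Z:=\{v=-\infty\}$. If $\cF$ is a set of $d$-dimensional irreducible components of $Z\cap W$, then
\begin{equation}\label{eq-key}
\sigma_{\theta_u}(X)+\sum_{V\in\cF}\nu(v,V)^p\int_V\omega^d\le\int_W\theta^p\wedge\omega^d.
\end{equation}
\end{proposition}

\begin{proof}
After subtracting a constant from both functions, we have $u\le v\le0$. Let $U$ be the complement in $X$ of the irreducible components of $Z\cap W$ which do not belong to $\cF$. It is open, and $\dim(Z\cap W\cap U)\le d$. Fix $j\ge1$, and for $k\ge j$ define
\[
w:=\max\{u,v-j\},\qquad w_k:=\max\{w,-k\},\qquad
\mu_k:=\theta_{w_k}^p\wedge[W]\wedge\omega^d.
\]
Since $v-j\le w\le v$, the $\theta$-psh function $w$ is locally bounded outside $Z$ and has the same Lelong numbers as $v$. By Theorem \ref{th-int}, the measures $\mu_k$ converge weakly on $U$ to $\mu:=S\wedge\omega^d$, where $S$ is a closed positive current with $\nu(S,x)\ge\nu(v,x)^p$ for $x\in W\cap U$. Mass on an open set cannot increase in a weak limit, so \eqref{eq-stokes} yields
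\begin{equation}\label{eq-total}
\mu(U)\le\int_W\theta^p\wedge\omega^d.
\end{equation}
We now bound $\mu$ from below on $Z$ and outside $Z$.

\medskip\noindent
\textbf{Step 1. The mass on $Z$.} For $V\in\cF$, Theorem \ref{th-siu} gives $S\ge\nu(v,V)^p[V]$ on $U$. The other irreducible components of $Z\cap W$ meet $V$ in a proper analytic subset of $V$, which is negligible for $[V]\wedge\omega^d$. Removing these subsets from the members of $\cF$ leaves pairwise disjoint subsets of $U\cap Z$. Therefore
\begin{equation}\label{eq-polar}
\mu(U\cap Z)\ge\sum_{V\in\cF}\nu(v,V)^p\int_V\omega^d.
\end{equation}

\medskip\noindent
\textbf{Step 2. The mass outside $Z$.} Put $G_j:=\{u>-j\}\cap\Reg W$. As $u\le v$, we have $G_j\subset U\setminus Z$. Both $v-j$ and $-k$ are at most $-j$, so $w_k=u$ on $G_j$. By (a), the measures $\mu_k$ and $\sigma_{\theta_u}$ coincide on $G_j$, and hence $\mu_k\ge\one_{G_j}\sigma_{\theta_u}$. (If $u\equiv-\infty$ on $W$, then $G_j$ is empty and this is trivial.) The right-hand side does not depend on $k$, so the inequality passes to the weak limit on $U$. Thus
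\begin{equation}\label{eq-nonpolar}
\mu(U\setminus Z)\ge\sigma_{\theta_u}(G_j).
\end{equation}

Adding \eqref{eq-polar} and \eqref{eq-nonpolar} and using \eqref{eq-total}, we obtain \eqref{eq-key} with $\sigma_{\theta_u}(G_j)$ in place of $\sigma_{\theta_u}(X)$. No other term of that inequality depends on $j$. Since $\sigma_{\theta_u}$ is carried by the increasing union of the sets $G_j$, letting $j\to\infty$ proves \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $\cF$ be a finite, possibly empty, set of components $V\in\cV_{d,T,W}$ with $\nu(T,V)>0$, and let $\epsilon>0$ be smaller than all these numbers. Since $\alpha$ is nef, we can choose a K\"ahler form $\theta$ in $\alpha+\epsilon\{\omega\}$ and write $T+\epsilon\omega=\theta_u$. Theorem \ref{th-approx}, applied with $\gamma=\theta-\epsilon\omega$, provides a $\theta$-psh function $v\ge u$ with analytic singularities such that
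\[
\nu(T,x)-\epsilon\le\nu(v,x)\le\nu(T,x)\qquad\text{for all }x\in X.
\]
Recall that $Z:=\{v=-\infty\}$ is the set where $\nu(v,\cdot)>0$. These two inequalities and the hypothesis $\nu(T,W)=0$ therefore show that
\[
V\subset Z\cap W\subset E_+^W(T)\qquad\text{for every }V\in\cF.
\]
By maximality, each $V\in\cF$ is an irreducible component of $Z\cap W$. Proposition \ref{pro-key} and property (b) now give
\[
\sigma_T(X)+\sum_{V\in\cF}\big(\nu(T,V)-\epsilon\big)^p\int_V\omega^d
\le\int_W\theta^p\wedge\omega^d=\int_W(\alpha+\epsilon\omega)^p\wedge\omega^d.
\]
In particular $\sigma_T(X)=\int_{\Reg W}\langle(T|_{\Reg W})^p\rangle\wedge\omega^d$ is finite. Let $\epsilon\to0$, take the supremum over $\cF$, and divide by $d!$. The result is \eqref{eq-main}.
\end{proof}

\end{document}
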